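# Kähler–Einstein metrics of opposite signs from two actions of $S_5$ on curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catanese and LeBrun proved that, for every $k\ge2$, the $k$-fold product of $\mathbb{CP}^2\#8\overline{\mathbb{CP}}{}^2$ carries Kähler–Einstein metrics of both signs. We give a short proof. The required surface with ample canonical bundle is obtained by smoothing $(C_1\times C_2)/S_5$, where $C_1$ and $C_2$ are curves of genus 4 and 6 specified by three permutations. Ampleness is automatic, the obstruction to smoothing vanishes by a count of fixed points, and simple connectivity comes from the Coxeter presentation of $S_5$.

## 1. Introduction

Write $R=\mathbb{CP}^2\#8\overline{\mathbb{CP}}{}^2$.

**Theorem 1** (Catanese–LeBrun [CL]). *For every $k\ge2$, the smooth compact $4k$-manifold $R^k=R\times\dots\times R$ admits an Einstein metric with Einstein constant $\lambda>0$ and an Einstein metric with $\lambda<0$. Each metric is Kähler for a suitable complex structure.*

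The general theorems of Aubin, Yau, Tian, Wall and Smale reduce this to the following statement, which is where the work lies.

**Theorem 2.** *There is a smooth, simply connected, complex projective surface $S$ with $K_S$ ample and $K_S^2=\chi(\mathcal O_S)=1$.*

### Previous proofs

1. Catanese and LeBrun [CL] start from Barlow's surface [Ba], which is built from a double cover of a 20-nodal determinantal quintic. They prove a vanishing theorem for that cover using a Koszul resolution, and then deform away the four $(-2)$-curves of Barlow's surface.
2. Lee and Park [LPa] blow up a special rational elliptic surface many times, contract several chains of rational curves, and smooth the result. Răsdeaconu and Şuvaina [RS] prove ampleness for these surfaces by Nakai's criterion, using an explicit expression for the canonical divisor. They recover Theorem 1 and obtain further examples. Lee and Nakayama [LN] give related constructions in arbitrary characteristic.
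3. The Craighero–Gattazzo surface has ample canonical class by Dolgachev and Werner [DW]. Rana, Tevelev and Urzúa [RTU] proved that it is simply connected, using a degeneration in positive characteristic.

Other simply connected surfaces of general type with $K^2=\chi(\mathcal O)=1$ appear in [SS] and [Sz].

Recently LeBrun and Li [LL] derived infinitely many examples of Einstein constants of opposite signs, in each dimension $4k\ge8$, from new toric Einstein metrics of Li and Sun. Their deduction is short. However, their positive metrics are not Kähler and their manifolds do not include $R^k$, so it does not give Theorem 1.

### What is new

We give a new proof of Theorem 2, and hence of Theorem 1. It assumes nothing about any previously constructed surface of general type. We exhibit a quotient $X=(C_1\times C_2)/S_5$ and show that it has a simply connected smoothing with ample canonical bundle. The three tasks in the deformation proofs 1 and 2 become the following.

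- **Ampleness** is inherited from $C_1\times C_2$. No curve on the surface has to be examined.
- **The vanishing of $H^2(X,T_X)$** follows from the rigidity of three points on $\mathbb P^1$ and a three-row table of fixed points.
- **Simple connectivity** follows from the fact that an explicit group is generated by involutions.

Several ideas are borrowed. Quotients of products of curves, and the use of fibre products of Fuchsian groups to compute their fundamental groups, come from Bauer, Catanese, Grunewald and Pignatelli [BCGP]. Such quotients have been enumerated by computer [BP], and I claim no novelty for the singular surface $X$ itself. The smoothing strategy is that of [LPa]; Lee and Polizzi [LPo] applied it to certain quotients of products with $p_g>0$. Killing a fundamental group by involutions with fixed points is Barlow's idea [Ba], based on [Ar]. The deduction of Theorem 1 from Theorem 2 is that of [CL].

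### Two general tools

Apart from textbook facts, the proof of Theorem 2 uses only the following results.

**(L) The holomorphic Lefschetz formula** [AB]. Let $g$ be an automorphism of finite order of a compact complex manifold $Z$, with isolated fixed points. Let $E$ be a $g$-equivariant holomorphic vector bundle. Then
$$\sum_q(-1)^q\operatorname{tr}\big(g\mid H^q(Z,E)\big)=\sum_{gp=p}\frac{\operatorname{tr}(g\mid E_p)}{\det(1-g^{-1}\mid T_pZ)} .$$

**(D) Globalizing local deformations** ([Wah], [Ma]; see [LPa, §2]). Let $X$ be a normal projective surface with quotient singularities, and let $T_X=\mathcal Hom(\Omega^1_X,\mathcal O_X)$. Suppose that $H^2(X,T_X)=0$. Choose a deformation of each singular germ of $X$ over a disc. Then, after shrinking the disc, these are all induced by one proper flat deformation of $X$.

## 2. The singular surface

Let $G=S_5$, with permutations composed from right to left. Put
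$$a_1=(15),\qquad a_2=(15)(24),\qquad b=(1234).$$
Then $a_1b=(12345)$ has order $n_1=5$, and $a_2b=(145)(23)$ has order $n_2=6$.

Each pair $a_j,b$ generates $G$. For $j=1$, the group generated contains a transposition and a 5-cycle. For $j=2$, the elements $b$ and $(a_2b)^3=(23)$ generate the maximal subgroup $S_4$, which does not contain $a_2$.

We therefore have surjections from two hyperbolic triangle groups,
$$\varphi_j:\ \Delta_j=\langle x,y\mid x^2=y^4=(xy)^{n_j}=1\rangle\longrightarrow G,\qquad x\mapsto a_j,\quad y\mapsto b .$$
The group $\Delta_j$ acts on the upper half-plane $\mathbb H$ with quotient $\mathbb P^1$. It has three non-free orbits, with stabilizers $\langle x\rangle$, $\langle y\rangle$ and $\langle xy\rangle$. Since $\varphi_j$ is injective on these subgroups, $\Pi_j=\ker\varphi_j$ acts freely on $\mathbb H$.

Thus $C_j=\mathbb H/\Pi_j$ is a compact Riemann surface with a $G$-action, and $C_j/G=\mathbb P^1$. The non-free orbits in $C_j$ are
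$$G/\langle a_j\rangle,\qquad G/\langle b\rangle,\qquad G/\langle a_jb\rangle. \tag{1}$$
By the Hurwitz formula, $\deg K_{C_j}=120\,(1-\frac12-\frac14-\frac1{n_j})$. This equals $6$ for $j=1$ and $10$ for $j=2$, so the genera are $4$ and $6$.

Let $G$ act diagonally on $Z=C_1\times C_2$, and let
$$\pi:Z\to X=Z/G$$
be the quotient map. A nontrivial stabilizer in $Z$ is the intersection of a cyclic group of order $2$, $4$ or $5$ with one of order $2$, $4$ or $6$. So it is cyclic of order $2$ or $4$, and it acts faithfully on the tangent line of each factor. Hence every singular point of $X$ is locally the quotient of $\mathbb C^2$ by one of
$$\operatorname{diag}(-1,-1),\qquad \operatorname{diag}(i,-i),\qquad \operatorname{diag}(i,i). \tag{2}$$

These matrices have determinant $\pm1$, so $2K_X$ is Cartier. The finite map $\pi$ is unramified outside a finite set, so $\pi^*K_X=K_Z$. Therefore
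$$K_X\text{ is ample},\qquad K_X^2=\frac{2\cdot6\cdot10}{120}=1. \tag{3}$$

**Lemma 3.** *We have $\chi(\mathcal O_X)=1$ and $H^2(X,T_X)=0$.*

*Proof.* By definition $\mathcal O_X=(\pi_*\mathcal O_Z)^G$. Also $T_X=(\pi_*T_Z)^G$, because both sheaves are reflexive and they agree off a finite set. So the cohomology of $\mathcal O_X$ and $T_X$ is the $G$-invariant part of that of $\mathcal O_Z$ and $T_Z$. We compute the two Euler characteristics by averaging alternating traces over $G$.

By the Künneth formula and Riemann–Roch, the identity contributes
$$\chi(\mathcal O_Z)=(-3)(-5)=15,\qquad \chi(T_Z)=(-9)(-5)+(-3)(-15)=90 .$$

Among the other elements, only those of order $2$ or $4$ have fixed points on $Z$. An element with conjugacy class $\mathcal C$ and centralizer of order $c$ fixes $c\,|\mathcal C\cap H|/|H|$ points of $G/H$. Applying this to (1) gives:

| class | size | $c$ | fixed points on $C_1$ | fixed points on $C_2$ |
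|---|---|---|---|---|
| transpositions | 10 | 12 | $12/2=6$ | $12/6=2$ |
| double transpositions | 15 | 8 | $8/4=2$ | $8/2+8/4=6$ |
| 4-cycles | 30 | 4 | $4\cdot2/4=2$ | $4\cdot2/4=2$ |

Each of the 25 involutions has 12 fixed points on $Z$, all with eigenvalues $(-1,-1)$. By (L), it contributes $12\cdot\frac14=3$ for $\mathcal O_Z$ and $12\cdot\frac{-2}{4}=-6$ for $T_Z$.

A 4-cycle is conjugate to its inverse. So on each curve it rotates by $i$ at one fixed point and by $-i$ at the other. Its four fixed points on $Z$ thus have eigenvalues $(i,i)$, $(-i,-i)$, $(i,-i)$ and $(-i,i)$. By (L), it contributes $\frac1{2i}-\frac1{2i}+\frac12+\frac12=1$ for $\mathcal O_Z$ and $1+1+0+0=2$ for $T_Z$. Hence
$$\chi(\mathcal O_X)=\frac{15+25\cdot3+30\cdot1}{120}=1,\qquad \chi(T_X)=\frac{90-25\cdot6+30\cdot2}{120}=0 .$$

It now suffices to show that $H^1(X,T_X)=0$, since then $h^0(T_X)+h^2(T_X)=0$. As $H^0(C_j,T_{C_j})=0$, the Künneth formula gives
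$$H^1(X,T_X)=H^1(C_1,T_{C_1})^G\oplus H^1(C_2,T_{C_2})^G .$$
The $j$-th summand is dual to the space of $G$-invariant holomorphic quadratic differentials on $C_j$. Such a differential descends to $\mathbb P^1$, where it has at most simple poles at the three branch points and no other poles. Since $\deg 2K_{\mathbb P^1}=-4$, it is zero. ∎

## 3. A group generated by involutions

An *involution* means an element of order exactly 2. Define
$$\Gamma=\{(u,v)\in\Delta_1\times\Delta_2:\ \varphi_1(u)=\varphi_2(v)\}.$$
This group surjects onto each $\Delta_j$, and $X=(\mathbb H\times\mathbb H)/\Gamma$.

**Lemma 4.** *The group $\Gamma$ is generated by its involutions.*

*Proof.* Let $N$ be the normal subgroup of $\Gamma$ generated by the involutions.

Since $\Pi_j$ is torsion-free, $\varphi_j$ maps involutions to involutions. Conversely, every involution of $G$ lifts to an involution of each $\Delta_j$: use the conjugates of $x$ and $y^2$ in $\Delta_1$, and those of $(xy)^3$ and $y^2$ in $\Delta_2$. Consequently:

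$(*)$ *Every involution of $\Delta_1$ or $\Delta_2$ is a component of an involution of $\Gamma$.*

The group $\Delta_2$ is generated by involutions, because the relations $x=y^2=(xy)^3=1$ make it trivial. By $(*)$, $N$ surjects onto $\Delta_2$. It remains to show that $N$ contains the kernel $\Pi_1\times1$ of $\Gamma\to\Delta_2$.

Put $N_1=\{u:(u,1)\in N\}$. This is a normal subgroup of $\Delta_1$ contained in $\Pi_1$. Suppose that $u,u'\in\Delta_1$ are involutions with the same image in $G$. By $(*)$, there is an involution $v\in\Delta_2$ with $(u,v),(u',v)\in N$. Hence $u\equiv u'\pmod{N_1}$.

So each transposition $\tau\in G$ determines a single element $\hat\tau\in\Delta_1/N_1$, the common class of all involutions above $\tau$. A conjugate of an involution is an involution, so
$$\hat\tau^2=1,\qquad \hat\sigma\hat\tau\hat\sigma=\widehat{\sigma\tau\sigma}\qquad\text{for all transpositions }\sigma,\tau. \tag{4}$$
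The elements $\hat\tau$ generate $\Delta_1/N_1$. Indeed, the conjugates of $x$ generate $\Delta_1$, because setting $x=1$ forces $y^4=y^5=1$.

Let $s_r=(r,r+1)$ for $1\le r\le4$. By (4), every $\hat\tau$ is a word in the $\hat s_r$, and these satisfy the Coxeter relations of $S_5$:
$$\hat s_r^2=1,\qquad \hat s_r\hat s_{r+1}\hat s_r=\hat s_{r+1}\hat s_r\hat s_{r+1},\qquad \hat s_r\hat s_l=\hat s_l\hat s_r\quad(|r-l|>1).$$
Thus $|\Delta_1/N_1|\le120=|\Delta_1/\Pi_1|$, and $N_1=\Pi_1$. ∎

## 4. Proof of Theorem 2

**The smoothing.** Let $z,w$ be coordinates on $\mathbb C^2$. The first two singularities in (2) are the hypersurfaces $\xi\eta=\zeta^m$ for $m=2$ and $m=4$, where $(\xi,\eta,\zeta)=(z^m,w^m,zw)$. The third is the quotient of $\xi\eta=\zeta^2$ by the map $\iota(\xi,\eta,\zeta)=(-\xi,-\eta,-\zeta)$. We deform the three singularities respectively to
$$\{\xi\eta=\zeta^2+t\},\qquad \{\xi\eta=\zeta^4+t\},\qquad \{\xi\eta=\zeta^2+t\}/\iota . \tag{5}$$
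For $t\neq0$ the hypersurfaces are smooth and miss the only fixed point of $\iota$. So all three surfaces in (5) are smooth.

By Lemma 3 and (D), there is a proper flat family $\mathcal X$ over a disc, with central fibre $X$, that is given by (5) near the singular points. Let $S$ be its fibre over a small $t\ne0$. It is a smooth, compact, connected complex surface.

**Ampleness and invariants.** On each family of hypersurfaces in (5), the residue form $d\xi\wedge d\zeta/\xi$ generates the relative canonical sheaf, and $\iota$ multiplies this form by $-1$. Its square is therefore invariant. So twice the relative canonical class of $\mathcal X$ is a line bundle, restricting to $2K_X$ on $X$ and to $2K_S$ on $S$.

In a proper flat family, ampleness of a line bundle is an open condition, while its self-intersection and $\chi(\mathcal O)$ are constant. By (3) and Lemma 3, $K_S$ is ample and $K_S^2=\chi(\mathcal O_S)=1$.

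**Simple connectivity.** Let $X^\circ$ be the complement in $X$ of small open conical neighbourhoods of the singular points. Its boundary components are the links $L_p$ of the singular points $p$.

The group $\Gamma$ acts properly discontinuously on $\mathbb H\times\mathbb H\cong\mathbb R^4$. It acts freely outside a closed discrete set, and the complement of that set is simply connected. Hence $\pi_1(X^\circ)=\Gamma$, and the nontrivial point stabilizers in $\Gamma$ are the conjugates of the cyclic groups $\pi_1(L_p)$. Each involution of $\Gamma$ has a fixed point, since each of its components fixes a point of $\mathbb H$. It is therefore conjugate to the unique involution in some $\pi_1(L_p)$.

Away from the singular points, the family $\mathcal X$ is differentiably trivial. So $S$ is obtained from $X^\circ$ by attaching, along each $L_p$, the Milnor fibre $F_p$, which is the part of (5) inside a small ball.

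The Milnor fibre of $\xi\eta=\zeta^m$ is simply connected [Mi]. Thus $\pi_1(F_p)=1$ in the first two cases. In the third case, $F_p$ is the quotient of such a fibre by a free involution, so $\pi_1(F_p)=\mathbb Z/2$. The double cover has connected boundary, so $\pi_1(L_p)=\mathbb Z/4\to\mathbb Z/2$ is onto.

In every case, then, $\pi_1(L_p)\to\pi_1(F_p)$ is onto and kills the involution. By van Kampen's theorem, the map $\Gamma=\pi_1(X^\circ)\to\pi_1(S)$ is onto and kills every involution of $\Gamma$. By Lemma 4, $\pi_1(S)=1$. ∎

## 5. Proof of Theorem 1

As in [CL], we use four classical theorems.

- A compact complex manifold with ample canonical bundle has a Kähler–Einstein metric with $\lambda=-1$ [Au, Y].
- The blow-up of $\mathbb{CP}^2$ at eight points in general position has a Kähler–Einstein metric with $\lambda=+1$ [T].
- Smooth, closed, oriented, simply connected 4-manifolds with isomorphic intersection forms are $h$-cobordant [Wal].
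- Smooth, closed, simply connected manifolds of dimension at least 5 that are $h$-cobordant are diffeomorphic [Sm].

Let $S$ be as in Theorem 2. Since $S$ is simply connected and $\chi(\mathcal O_S)=1$, we have $p_g=0$, and so $b_+=1$. Noether's formula gives $c_2=12-1=11$, so $b_2=9$. The intersection form is unimodular and indefinite, and it is odd because $K_S^2=1$. By the classification of such forms [Se, Ch. V], it is $\langle1\rangle\oplus8\langle-1\rangle$, the form of $R$. Hence there is an $h$-cobordism $W$ from $S$ to $R$.

For $0\le j<k$, the product $S^j\times W\times R^{k-1-j}$ is an $h$-cobordism from $S^{j+1}\times R^{k-1-j}$ to $S^j\times R^{k-j}$, where exponents denote Cartesian powers. These manifolds are simply connected and have dimension $4k\ge8$, so they are diffeomorphic. It follows that the $k$-fold product $S\times\dots\times S$ is diffeomorphic to $R^k$.

Finally, $R$ has a Kähler–Einstein metric with $\lambda=+1$, and $S$ has one with $\lambda=-1$. A product of Kähler–Einstein metrics with the same constant is Kähler–Einstein with that constant. The two product metrics are the required metrics on $R^k\cong S\times\dots\times S$. ∎
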